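\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\md}[1]{\,(\mathrm{mod}\,#1)}
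\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Simultaneous arithmetic progressions with one very large modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N05, 11N13, 11N25, 11N36}
\keywords{primes in arithmetic progressions, trace method, shifted Chen primes, Dickman's function, Selberg sieve}

\begin{abstract}
We show that the primes up to $x$ are equidistributed on average in two simultaneous progressions $a_1$ mod $d$ and $a_2$ mod $q$, for $d$ up to $x^{1-\varepsilon}$ and $q$ up to $\exp((\log x)^{1-\varepsilon})$, with arbitrary bounded weights. The new ingredient is a trace estimate on a graph of linear forms, in which the second congruence supplies the cancellation. It follows that $p+6$ obeys Dickman's law among the primes $p$ for which $p+2$ has no prime factor below $\exp((\log p)^{1-\varepsilon})$. By a separate argument we prove that $p+6$ has a prime factor exceeding $p^{0.312}$ for infinitely many Chen primes $p$. The previous exponent was $0.217$.
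\end{abstract}

\maketitle

\section{Introduction}

\subsection{Primes in arithmetic progressions}
By the Bombieri--Vinogradov theorem, the primes up to $x$ are well distributed to most moduli below $x^{1/2-\varepsilon}$. Elliott and Halberstam expected the same up to $x^{1-\varepsilon}$. For a fixed residue class and suitably factorable weights, Bombieri, Friedlander and Iwaniec \cite{BFI86} reached the exponent $4/7$, and Pascadi \cite{Pa25} reached $5/8$.

Questions on prime triples lead to two congruences at once,
\[
p\equiv a_1\md d,\qquad p\equiv a_2\md q,\qquad a_1\ne a_2,
\]
and then the class modulo $dq$ is no longer fixed. Zheng \cite{Zh25} passed the square-root barrier in this setting. In his theorem $q\le x^{7/36}$, the weight on $d$ is well-factorable, and $dq$ is always below $x^{7/13}$. Yang \cite{Ya26} has since treated smooth numbers.

In 2026 the picture for a single fixed class changed. A preprint of OpenAI \cite{OA26} proved the Poisson--Dirichlet law for the prime factors of $p-1$, by exploiting the small prime factors of $p-1$. Hughes \cite{Hu26}, following also work of L\"u, Wang and Wu, gave a version that reaches almost all moduli up to $x^{1-\varepsilon}$. These arguments save powers of $\log x$, so they tolerate a second modulus $q\le(\log x)^{O(1)}$. Our first theorem allows a far larger one.

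\begin{theorem}\label{thm:primes}
Fix $\varepsilon>0$ and distinct nonzero integers $a_1,a_2$. Let
\[
D\le x^{1-\varepsilon},\qquad Q\le\exp\big((\log x)^{1-\varepsilon}\big).
\]
Let $(\lambda_d)$ and $(\gamma_q)$ be bounded by $1$ and supported on integers with
\[
d\sim D,\quad q\sim Q,\quad (d,a_1)=(q,a_2)=\mu^2(q)=1.
\]
Then, uniformly in $D$, $Q$ and the two sequences,
\[
\mathop{\sum_q\sum_d}_{(q,d)=1}\gamma_q\lambda_d\Big(\sum_{\substack{p\le x\\ p\equiv a_1\md d\\ p\equiv a_2\md q}}1-\frac{\pi(x)}{\varphi(qd)}\Big)=o(\pi(x)).
\]
\end{theorem}

The proof rests on a multilinear estimate that saves any power of $\log x$. To state it, put $\sL=\log x$ and $\kappa=\varepsilon/20$.

\begin{definition}[Marked functions]
For $i\ge1$ let $\sB_i$ be the band of primes $p$ with $16^{i-1}\sL^\kappa<\log p\le2\cdot16^{i-1}\sL^\kappa$. For a fixed finite set $T$ of positive integers, let $\cA_T$ consist of the products of one prime from each $\sB_i$, $i\in T$. A function $F$ is $T$-marked if
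\[
F(n)=\sum_{bh=n,\ b\in\cA_T}\delta_h\qquad\text{for some coefficients }|\delta_h|\le\tau(h).
\]
\end{definition}

\begin{theorem}\label{thm:multi}
Fix $0<\varepsilon<1/10$, $A>0$ and distinct nonzero integers $a_1,a_2$. There is $C=C(A)$ with the following property. Let $F$ be $T$-marked, where $|T|\ge2C/\kappa$. Let $(\alpha_m),(\beta_n)$ be bounded by $1$ and supported on $m\sim M$, $n\sim N$, where $MN=x$ and
\[
\exp(\sL^{1-\varepsilon})\le M\le x^{1/2}\exp(-\sL^{1-\varepsilon/2}).
\]
Then
\[
\sum_{\substack{q\le\exp(\sL^{1-\varepsilon})\\ P^-(q)>\sL^C}}\mu^2(q)\bigg|\sum_{m,n}\alpha_m\beta_nF(mn-a_1)\Big(\one_{mn\equiv a_2\md q}-\frac1q\Big)\bigg|\ll\frac{x}{\sL^A}.
\]
\end{theorem}

Here $P^-(n)$ and $P^+(n)$ are the least and the greatest prime factor of $n$. No Siegel--Walfisz condition is imposed on any of the sequences.

\begin{remark}
Theorem $\ref{thm:primes}$ does not contain Zheng's theorem. He saves any power of $\log x$ and lets $q$ be a power of $x$. We save only a factor $o(1)$ over the Brun--Titchmarsh inequality, and $q=x^{o(1)}$. In return, $d$ covers the whole Elliott--Halberstam range and no factorization is needed.
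\end{remark}

The first application of Cauchy's inequality, the lists of auxiliary primes and the localization by slopes are taken from \cite{OA26}, which builds on the trace method of Helfgott--Radziwi\l\l\ \cite{HR21} and Pilatte \cite{Pi23}. We normalize the resulting matrix by its degrees, as Hsieh, Kothari and Mohanty \cite{HKM23} did in a combinatorial problem. Our contribution is to use an exact translation symmetry of the graph. Along its orbits the graph does not change, while the second congruence behaves like a family of independent random signs on the edges. No equidistribution property of the graph itself is required.

\subsection{Applications to shifted primes and shifted Chen primes}
Let $\sP_k$ be the set of integers with at most $k$ prime factors. Chen \cite{Ch73} proved that $p+2\in\sP_2$ for infinitely many primes $p$, now called Chen primes. A different approximation to prime pairs is the assertion that $P^+(p+a)>p^\delta$ infinitely often. Its history includes:
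\begin{itemize}
\item Goldfeld \cite{Go69}: some $\delta>1/2$
\item Fouvry \cite{Fo85}: $\delta=0.6687$
\item Baker--Harman \cite{BH98}: $\delta=0.677$
\item OpenAI \cite{OA26} for $a=-1$, and Hughes \cite{Hu26} for $a=2$: every $\delta<1$
\end{itemize}

Much less is known for the triple $p,p+2,p+6$. For infinitely many Chen primes one has:
\begin{itemize}
\item Heath-Brown--Li \cite{HL16}: $p+6\in\sP_{76}$
\item Cai \cite{Ca17}: $p+6\in\sP_{14}$
\item Zheng \cite{Zh25}: $P^+(p+6)>p^{0.217}$
\end{itemize}
If we ask only that $p+2$ be free of small prime factors, we can find the exact law of $P^+(p+6)$. Let $\rho$ be Dickman's function.

\begin{theorem}\label{thm:Dickman}
Fix $\varepsilon>0$ and $u\ge1$. Uniformly for $2\le y\le\exp((\log x)^{1-\varepsilon})$,
\[
\#\{p\le x:P^-(p+2)>y,\ P^+(p+6)\le x^{1/u}\}\sim\rho(u)\,\pi(x)\prod_{2<\ell\le y}\Big(1-\frac1{\ell-1}\Big),
\]
the product being over primes. In particular, infinitely many primes $p$ satisfy both
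\[
P^-(p+2)>\exp\big((\log p)^{1-\varepsilon}\big)\qquad\text{and}\qquad P^+(p+6)>p^{1-\varepsilon}.
\]
\end{theorem}

For Chen primes themselves we prove the following.

\begin{theorem}\label{thm:Chen}
There are $\gg x/\log^2x$ Chen primes $p\le x$ with $P^+(p+6)>x^{0.312}$.
\end{theorem}

The natural goal is the exponent $1-\varepsilon$ in Theorem \ref{thm:Chen}, and this paper falls short of it; see Section \ref{sec:comments}. Theorems \ref{thm:primes} and \ref{thm:Dickman} use one result from the unrefereed preprint \cite{Hu26}, stated below as Lemma \ref{lm:Hughes}. Theorems \ref{thm:multi} and \ref{thm:Chen} do not.

\section{Notation and preliminaries}

\subsection{Notation and conventions}
The letters $p,\ell$ denote primes, and $n\sim X$ means $X<n\le2X$. We write $*$ for Dirichlet convolution, and $P^-(1)=\infty$. We may assume $0<\varepsilon<1/10$. Put
\[
z=\exp(\sL^{1-\varepsilon}),\qquad Z=x^{1/2}\exp(-\sL^{1-\varepsilon/2}),\qquad R=\sL^C,
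\]
where $C\ge10$ is a constant, and
\[
\Lambda_z(n)=\one_{P^-(n)>z}\prod_{\ell\le z}(1-1/\ell)^{-1}.
\]
Always $x$ is large. Unless we say otherwise, implied constants may depend on $\varepsilon,a_1,a_2,C,T$, but an exponent written $O(1)$ is absolute. For fixed $i$ we have $\sB_i\subset(R,z]$ and $V_i:=\sum_{p\in\sB_i}1/p=\log2+o(1)$.

By H\"older's inequality and the moments of $\tau$, any set $\mathcal N$ of integers $n\asymp x$ satisfies
\begin{equation}\label{eq:moments}
\sum_{n\in\mathcal N}\big(\tau(n)\tau(n-a_1)\tau(n-a_2)\big)^{4}\ll(x|\mathcal N|)^{1/2}\sL^{O(1)}.
\end{equation}

\subsection{Sieve estimates}
\begin{lemma}[Fundamental lemma]\label{lm:FL}
Let $y\ge2$ and let $B$ be large. There are sequences $\varpi^\pm$, bounded by $1$ and supported on square-free $e\le y^B$ with no prime factor above $y$, such that $\varpi^-*1\le\one_{P^-(\cdot)>y}\le\varpi^+*1$ and
\[
\sum_e\varpi^\pm_e\mathfrak g(e)=\big(1+O(\exp(-B))\big)\prod_{\ell\le y}(1-\mathfrak g(\ell))
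\]
for every multiplicative $\mathfrak g$ with $0\le\mathfrak g(\ell)\le\min(3/\ell,2/3)$.
\end{lemma}
\begin{proof} This is a case of \cite[Lemma 6.3]{IK04}. \end{proof}

We use the following standard consequence. Take a progression with at least $x^{\varepsilon/3}$ terms, and remove at most three classes modulo each prime $\ell\le y$ not dividing its modulus. The number of survivors is $\ll$ the expected number if $y\le x$. It is $1+O_A(\sL^{-A})$ times the expected number if $y\le z$. In particular, for $(b,e)=1$ and $e\le x^{1-\varepsilon/2}$,
\begin{equation}\label{eq:model}
\sum_{n\sim x,\ n\equiv b\md e}\Lambda_z(n)=\frac{x}{\varphi(e)}\big(1+O_A(\sL^{-A})\big).
\end{equation}

\begin{lemma}[Hooley's function]\label{lm:Delta}
Let $\Delta(n)=\max_v\#\{d\mid n:v<\log d\le v+1\}$. Then $\Delta(mn)\le\Delta(m)\tau(n)$, and $\sum_{n\le x}\Delta(n)/n\ll_\eta\sL^{1+\eta}$ for every $\eta>0$.
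\end{lemma}
\begin{proof} See \cite[Chapters 6 and 7]{HT88}. \end{proof}

\subsection{A single congruence}
\begin{lemma}[Hughes]\label{lm:Hughes}
For each $A>0$ there is $K_0$ such that, for every fixed $T$ with $|T|=K_0$ and uniformly over completely multiplicative $\xi$ with $|\xi|\le1$,
\[
\sum_h\bigg|\sum_{b\in\cA_T,\ bh+a_1\sim x}\xi(b)(\Lambda-\Lambda_z)(bh+a_1)\bigg|\ll x\sL^{-A}.
\]
\end{lemma}
\begin{proof} This is \cite[Theorem 12]{Hu26} with $c=2$, $\vartheta=2\kappa$, $\nu=-a_1$ and $w=z$. \end{proof}

\begin{corollary}\label{cor:small}
For each $A>0$ there is $K_1$ such that, if $F$ is $T$-marked and $|T|\ge K_1$, then uniformly for $e\le\sL^A$,
\[
\sum_{n\sim x,\ n\equiv a_2\md e}(\Lambda-\Lambda_z)(n)F(n-a_1)\ll x\sL^{-A}.
\]
\end{corollary}
\begin{proof}
Take $K_0$ from Lemma \ref{lm:Hughes} for a large exponent $A'$. Absorb all but $K_0$ of the bands into $\delta$, so that now $|\delta_h|\le\tau(h)^2$. For fixed $h$, the congruence is a bounded function of the reduced class of $b$ modulo $e$. It is thus a combination of at most $e$ Dirichlet characters $\xi(b)$ with coefficients bounded by $1$. If $E_h$ is the inner sum in Lemma \ref{lm:Hughes}, then trivially $\sum_h\tau(h)^4|E_h|\ll x\sL^{O(1)}$. By Cauchy's inequality our sum is $\ll ex\sL^{O(1)-A'/2}$.
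\end{proof}

\section{Small prime factors of linear forms}

Let $X(n)$ be the set of primes $\ell\le z$ dividing $n$. Let $\mathbf X$ be a random set containing each prime $\ell\in(R,z]$ independently with probability $1/\ell$. For a function $G$ on sets of primes up to $z$, define
\[
G^\flat(X)=\bE\,G\big((X\cap[2,R])\cup\mathbf X\big).
\]
We call $G$ \emph{centred} if $G^\flat=0$. Thus $G-G^\flat$ is always centred.

Suppose we are given $j\le\sL^{4\kappa}$ and, for each $i\le j$:
\begin{itemize}
\item a polynomial $\phi_i\in\bZ[t]$ of degree one, with coefficients at most $x^2$ in absolute value;
\item a set $\sE_i$ of at most $\sL^2R^{1/2}$ primes in $(R,z]$, which includes all primes in that range dividing the leading coefficient of $\phi_i$;
\item a real function $G_i$ on sets of primes, with $|G_i|\le1$.
\end{itemize}
Let $\bt=(t_\ell)$ be uniformly distributed in $\prod_{\ell\le z}\bZ/\ell\bZ$. A prime $\ell\in(R,z]$ \emph{hits} $i$ if $\ell\notin\sE_i$ and $\phi_i(t_\ell)=0$. An index $i$ is \emph{lonely} if $G_i$ is centred, no other $\phi_{i'}$ has the same rational root as $\phi_i$, and no prime hits both $i$ and another index. Let $\iota(\bt)$ be the number of lonely indices, and $\nu(\bt)$ the number of primes that hit some index.

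\begin{lemma}\label{lm:forms}
Put $\Psi(t)=\prod_{i\le j}G_i\big(X(\phi_i(t))\setminus\sE_i\big)$. If $I$ is a set of at least $\exp(\sL^{1-\varepsilon/2})$ consecutive integers, then
\[
\frac1{|I|}\sum_{t\in I}\Psi(t)\ll\bE\big(R^{-\iota(\bt)/4}\one_{\nu(\bt)\le\sL}\big)+\exp(-\sL^{5\kappa}).
\]
\end{lemma}

\begin{proof}
We first replace $t$ by $\bt$, as in the Kubilius model. Call $\ell\le z$ active if $t$ is a root modulo $\ell$ of some $\phi_i$ whose leading coefficient is prime to $\ell$. Then $\Psi$ is a function of the list of pairs $(\ell,t\bmod\ell)$ with $\ell$ active. Extend it by zero to lists that do not occur. M\"obius inversion on sublists gives $\Psi=\sum_W\Psi_W$, where $W$ runs over sets of primes. Here $|\Psi_W|\le2^{|W|}$, the function $\Psi_W$ has period $\prod_{\ell\in W}\ell$, and it vanishes unless every $\ell\in W$ is active.

Let $\nu'$ be the number of active primes, and $v=\lceil\sL^{5\kappa}\rceil$. We have
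\[
\Big|\Psi-\sum_{|W|<v}\Psi_W\Big|\le3^v\binom{\nu'}{v}.
\]
Indeed the left side vanishes if $\nu'<v$, and otherwise $\binom{\nu'}i\le\binom{\nu'}v\binom vi$ for $i<v$. Moreover
\begin{equation}\label{eq:tail}
\bE\,3^v\binom{\nu'}v\le\frac1{v!}\Big(3j\sum_{\ell\le z}\frac1\ell\Big)^v\le\exp(-v).
\end{equation}
The truncated sum and the majorant each consist of $O(z^v)$ functions of period at most $z^v$ and size at most $3^v$. Their means over $I$ therefore differ from their expectations by $O((3z^2)^v/|I|)=O(\exp(-v))$. It remains to bound $\bE\Psi$.

For $\ell>R$, call a class modulo $\ell$ shared if $\ell$ hits at least two indices when $t_\ell$ lies in it. Condition on the $t_\ell$ with $\ell\le R$, on the set of $\ell>R$ for which $t_\ell$ is in a shared class, and on these $t_\ell$. Call the latter primes revealed. This information determines which indices are lonely. By \eqref{eq:tail} we may assume that at most $\sL$ primes are revealed.

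For an unrevealed $\ell>R$, let $I_{i\ell}$ be the indicator that $\ell$ hits $i$, and let $p_{i\ell}$ be its conditional mean. Either $p_{i\ell}=0$ or $1/\ell\le p_{i\ell}\le1/(\ell-j)$. Different primes are independent. For each $\ell$ at most one $I_{i\ell}$ is nonzero, so for any set $E$ of indices
\begin{equation}\label{eq:exclusive}
\bE\prod_{i\in E}(I_{i\ell}-p_{i\ell})=(1-|E|)\prod_{i\in E}(-p_{i\ell}).
\end{equation}
Expand the $i$-th factor of $\Psi$ as $\sum_Wc_i(W)\prod_{\ell\in W}(I_{i\ell}-p_{i\ell})$. Each $c_i(W)$ is the mean of a $|W|$-fold difference, so $|c_i(W)|\le2^{|W|}$.

Suppose $i$ is lonely. No revealed prime hits it. Also $p_{i\ell}=0$ only if $\ell\in\sE_i$, or if $\ell$ divides the nonzero resultant of $\phi_i$ and another form. Comparing the set of primes that hit $i$ with $\mathbf X$, and using that $G_i$ is centred, we get
\[
|c_i(\emptyset)|\ll\frac{|\sE_i|+j\sL}{R}+\sum_{\ell>R}\frac j{\ell^2}=o(R^{-1/4}).
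\]
Now multiply out, and let $E_\ell$ be the set of $i$ whose chosen $W$ contains $\ell$. At least $\iota-\sum_\ell|E_\ell|$ lonely indices have $W=\emptyset$. By \eqref{eq:exclusive}, the conditional expectation of $\Psi$ is in absolute value at most
\[
R^{-\iota/4}\prod_{\ell>R}\bigg(1+\sum_{e\ge2}(e-1)\binom je\Big(\frac{4R^{1/4}}\ell\Big)^e\bigg)\le R^{-\iota/4}\exp\big(O(j^2R^{-1/2})\big)\ll R^{-\iota/4}.
\]
Take expectations, and use \eqref{eq:tail} once more to insert the condition $\nu\le\sL$.
\end{proof}

\section{Dispersion method for the Type II sum}\label{sec:dispersion}

In this section and the next two we work under the following condition.

\begin{condition}\label{cond}
The function $F$ is $T$-marked with $|T|\ge2C/\kappa$, and $\sigma(n)=G(X(n-a_2))$ with $G$ real, centred and bounded by $1$. The sequences $(\alpha_m),(\beta_n)$ are bounded by $1$ and supported on $m\sim M$, $n\sim N$, where $x/4\le MN\le2x$ and $z\le M\le Z$.
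\end{condition}

\begin{theorem}\label{thm:II}
Under Condition $\ref{cond}$,
\[
\fS_{\mathrm{II}}:=\sum_{m,n}\alpha_m\beta_nF(mn-a_1)\sigma(mn)\ll x\sL^{O(1)}R^{-1/24}.
\]
\end{theorem}

Split the variable $b$ in $F$ into $O(\sL)$ ranges $b\sim Y$, with $\log Y\asymp\sL^\kappa$. By Cauchy's inequality in $h$, it suffices to prove
\begin{equation}\label{eq:goal}
\cQ:=\sum\alpha_m\beta_n\overline{\alpha_r\beta_s}\,\sigma(mn)\sigma(rs)\ll xY\sL^{O(1)}R^{-1/12}.
\end{equation}
The sum is over the integer solutions of
\begin{equation}\label{eq:system}
mn=bh+a_1,\qquad rs=ch+a_1,\qquad b,c\in\cA_T\cap(Y,2Y],\qquad m,r\sim M.
\end{equation}
If $s\sim N$, then $h\asymp x/Y$. We shall use the bound
\begin{equation}\label{eq:trivial}
\sum_{b,c\sim Y}\ \sum_{h\asymp x/Y}\tau(bh+a_1)^2\tau(ch+a_1)^2\ll Y\sum_{n\asymp x}\tau(n)\tau(n+a_1)^4\ll xY\sL^{O(1)}.
\end{equation}

\subsection{The graph and its symmetry}
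Put $J=\lceil\sL^\kappa\rceil$, so that $J^{|T|}\ge R^2$. A \emph{list} is an element $\mathbf p$ of $\prod_{i\in T}\sB_i^J$, viewed as $|T|$ rows of $J$ primes. A \emph{vertex} is a triple $v=(\mathbf p,m,s)$ with $m\sim M$ and $s\in\bZ$. We write $S=S_v$ for the product of the entries of $\mathbf p$.

A directed \emph{edge} $e$ consists of a solution of \eqref{eq:system} with $h,n,s\in\bZ$, a chosen position in each row, and primes filling all other positions. Let $U$ be the product of those primes, and give $e$ the weight $\omega(e)=1/U$. The edge goes from $(\mathbf p,m,s)$ to $(\mathbf p',r,n)$. Here the chosen positions hold the primes of $c$ in $\mathbf p$, and those of $b$ in $\mathbf p'$. Thus $S=Uc$, $S'=Ub$ and
\begin{equation}\label{eq:det}
Smn-S'rs=(S-S')a_1.
\end{equation}
Exchanging $(b,m,n)$ with $(c,r,s)$ reverses an edge. The edges above a given solution of \eqref{eq:system} have total weight
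\[
\cZ=J^{|T|}\prod_{i\in T}V_i^{J-1}.
\]

For $t\in\bZ$, \emph{translation by $t$} is the substitution
\[
s\mapsto s+tSm,\qquad n\mapsto n+tS'r,\qquad h\mapsto h+tUmr.
\]
It preserves \eqref{eq:system}, so it is an automorphism of the weighted graph. We denote it by $v\mapsto v+t$. It turns $mn-a_2$ and $rs-a_2$ into
\[
\phi_e^+(t)=mn-a_2+tS'mr,\qquad\phi_e^-(t)=rs-a_2+tSmr,
\]
which we call the two \emph{forms} of $e$.

\subsection{Regular edges}
Call $e$ \emph{regular} if $Ubc$ is square-free, $(h,U)=1$, and the two coefficients of each form have greatest common divisor at most $R$. This property is preserved by translation and by reversal. At most one regular edge goes from one given vertex to another.

\begin{lemma}\label{lm:irregular}
The irregular edges with $s\sim N$ have total weight $\ll\cZ xY\sL^{O(1)}R^{-1/2}$.
\end{lemma}
\begin{proof}
There are $O(Y^2\exp(-\sL^\kappa))$ pairs $b,c$ with a common factor. Suppose $(b,c)=1$ and put $g=(bh+a_1-a_2,\,ch+a_1)$. Then $g$ divides $c(a_1-a_2)-ba_1$, which is nonzero since $c\nmid a_1$. Hence $g\ll Y$. Also $(g,h)\mid a_1$, so given $g$ and $h$ there are $O(Y/g)$ choices for each of $b$ and $c$. Thus $g>R/|a_2|$ for only $O(xY/R)$ triples $(b,c,h)$. The same holds with $b$ and $c$ exchanged. By Cauchy's inequality and \eqref{eq:trivial}, all these triples contribute acceptably.

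Fix any other solution. The $U$ that are not square-free, or that share a prime with $bch(mn-a_2)(rs-a_2)$, carry a proportion $O((J^2+J\sL)\exp(-\sL^\kappa))$ of the weight $\cZ$. For the remaining $U$, note that $(mn-a_2,b)=1$, $(mn-a_2,m)\mid a_2$ and $(mn-a_2,r)\mid g$. So $(mn-a_2,S'mr)\le R$, and likewise for the other form.
\end{proof}

From now on we keep only the regular edges. Define the translation-invariant quantity
\[
\Omega(v)=\sum_{e\text{ from }v}\omega(e)+\frac{J^{|T|}Y}{S_v}.
\]
By \eqref{eq:trivial} and $\sum_{\mathbf p}1/S=\prod_iV_i^J$, we have
\begin{equation}\label{eq:mass}
\sum_{v:\ s\sim N}\Omega(v)\le\Pi,\qquad\text{where }\ \cZ xY\le\Pi\ll\cZ xY\sL^{O(1)}.
\end{equation}
Since $1/U=c/S$, every edge from $v$ satisfies $\omega(e)\le2R^{-2}\Omega(v)$.

\begin{lemma}\label{lm:root}
The two forms of an edge have different roots. For a vertex $v$ and a rational number $\theta$, the edges from $v$ having a form with root $\theta$ have total weight at most $\frac12R^{-1/2}\Omega(v)$.
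\end{lemma}
\begin{proof}
Up to sign, the two roots differ by $(a_1-a_2)(1/b-1/c)/(Umr)\ne0$. For the second claim we show that there are at most $R+1$ such edges.

The root of $\phi_e^-$ is $-s/(Sm)+a_2/(Smr)$. As $a_2\ne0$, it determines $r$. Then $c=(S,rs-a_1)$ and $h$ are determined. Next, $b$ is determined modulo $m/(m,h)\ge M/|a_1|>2Y$, hence uniquely. The chosen positions are those of the primes of $c$. So there is at most one edge.

The root of $\phi_e^+$, together with the greatest common divisor of its coefficients, determines $n$ and $S'r$. Then \eqref{eq:det} determines $S'$, as $a_1\ne0$. This gives $b/c=S'/S$, and so the edge. There are at most $R$ possibilities.
\end{proof}

\subsection{Removing exceptional primes}
Let $\phi$ be a form of an edge $e$. Let $\sE(e,\phi)$ be the set of primes $\ell\in(R,z]$ for which one of the following holds:
\begin{enumerate}
\item $\ell$ divides the leading coefficient of $\phi$, or the resultant of the two forms of $e$;
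\item for some endpoint $v$ of $e$, the edges from $v$ having a form that shares a root with $\phi$ modulo $\ell$ have total weight greater than $R^{-1/2}\Omega(v)$.
\end{enumerate}
These sets are invariant under translation and reversal.

Resultants are translation-invariant too, so those of forms at a common vertex are at most $x^{O(1)}$. A nonzero one therefore has $O(\sL)$ prime factors. By Lemma \ref{lm:root}, at least half of the weight in (2) comes from forms whose resultant with $\phi$ is nonzero and divisible by $\ell$. Summing over $\ell$ gives
\[
|\sE(e,\phi)|\ll\sL R^{1/2}.
\]
Put
\[
\sigma_e(t)=\prod_{\phi\in\{\phi_e^+,\phi_e^-\}}G\big(X(\phi(t))\setminus\sE(e,\phi)\big).
\]
The translates of a vertex $v$ that have $s\sim N$ correspond to an interval $I_v$ of integers $t$. Since $\log S\ll\sL^{2\kappa}$,
\begin{equation}\label{eq:long}
|I_v|\ge\frac N{2SM}-1\ge\exp(\sL^{1-\varepsilon/2}).
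\end{equation}
By regularity, a form has at most one root modulo any $\ell>R$. So for an edge $e$ from $v$, the proportion of $t\in I_v$ at which a prime of $\sE(e,\phi)$ divides $\phi(t)$ is $O(\sL R^{-1/2})$.

Define a real symmetric matrix and a finitely supported vector by
\[
\cH(v,v')=\frac{\omega(e)\sigma_e(0)}{\sqrt{\Omega(v)\Omega(v')}}\quad\text{for }e:v\to v',\qquad f(\mathbf p,m,s)=\sqrt{\Omega(\mathbf p,m,s)}\,\overline{\alpha_m}\beta_s,
\]
the other entries of $\cH$ being zero. Lemma \ref{lm:irregular}, \eqref{eq:mass} and the last paragraph give
\begin{equation}\label{eq:quadratic}
\cZ\cQ=\langle\cH f,f\rangle+O\big(\Pi\sL^{O(1)}R^{-1/2}\big),\qquad\|f\|^2\le\Pi.
\end{equation}

\section{Estimation of $\langle\cH f,f\rangle$: the trace method}

\subsection{Reduction to closed walks}
Let $k=2\lceil\sL^{3\kappa}\rceil$ and $H=\exp(\sL^{3\kappa})$. The products $S$, the number of lists, $Y$, $k$ and $\cZ^{\pm1}$ are all at most $H^{o(1)}$.

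By \eqref{eq:det}, the slope $s/(Sm)$ changes by at most $|a_1|M^{-2}$ along an edge, and a vertex lying on an edge has $(m,s)\le H$. Distinct fractions with denominators at most $2M$ differ by at least $(2M)^{-2}$. Choosing in turn the list, the fraction $s/m$ and the value of $(m,s)$, we see that at most $H^3$ vertices lie within $k$ steps of a given one. In particular $\Omega(v)\le H^4$.

By Schur's test $\cH$ is a bounded self-adjoint operator. Since $k$ is even, $\cH^k$ is positive semidefinite, so $2|\cH^k(v,v')|\le\cH^k(v,v)+\cH^k(v',v')$. With H\"older's inequality for the spectral measure of $f$, this gives
\begin{equation}\label{eq:trace}
|\langle\cH f,f\rangle|^k\le\Pi^{k-1}\langle\cH^kf,f\rangle\le\Pi^{k-1}H^7\sum_{v:\ s\sim N}\cH^k(v,v).
\end{equation}

\subsection{Averaging over translations}
\begin{lemma}\label{lm:walks}
For every vertex $v$,
\[
\frac1{|I_v|}\sum_{t\in I_v}\cH^k(v+t,v+t)\ll R^{-k/12}.
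\]
\end{lemma}
\begin{proof}
We may assume that the slope of $v$ lies in $[0,1)$. All forms within $k$ steps of $v$ then have coefficients at most $x^2$. For a closed walk $\mathbf w=(e_1,\dots,e_k)$ through $v=v_0,v_1,\dots,v_k=v$, put
\[
P(\mathbf w)=\prod_{i\le k}\frac{\omega(e_i)}{\Omega(v_{i-1})}.
\]
Then $\sum_{\mathbf w}P(\mathbf w)\le1$, and $P(\mathbf w)$ is unchanged when $\mathbf w$ is reversed. Because translation is an automorphism,
\[
\cH^k(v+t,v+t)=\sum_{\mathbf w}P(\mathbf w)\prod_{i\le k}\sigma_{e_i}(t).
\]
By \eqref{eq:long} we may apply Lemma \ref{lm:forms} to the $2k$ forms of each walk. Its error term $\exp(-\sL^{5\kappa})$ is less than $R^{-k}$. So it is enough to show, for each fixed $\bt$, that
\begin{equation}\label{eq:fixedt}
\sum_{\mathbf w:\ \nu\le\sL}P(\mathbf w)R^{-\iota/4}\ll R^{-k/12},
\end{equation}
where $\iota$ and $\nu$ now depend on $\mathbf w$.

Call a step \emph{old} if one of its forms shares its rational root, or a prime that hits it, with a form of an earlier step. The two forms of one step share neither, by Lemma \ref{lm:root} and condition (1). Hence a step without a lonely form is old either in $\mathbf w$ or in the reversed walk. It follows that $\iota\ge k/3$, or else one of these two walks has at least $k/3$ old steps. The first case contributes at most $R^{-k/12}$.

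Suppose an initial part of the walk is given, ends at $v'$, and has its forms hit by at most $\sL$ primes. By Lemma \ref{lm:root}, the edges from $v'$ that repeat an earlier root have weight at most $kR^{-1/2}\Omega(v')$. Now fix one of the primes $\ell$. If it hits a form $\phi$ of an edge $e$ from $v'$, then $\ell\notin\sE(e,\phi)$. All forms hit by $\ell$ vanish at $t_\ell$, so by condition (2) the edges from $v'$ with such a form have weight at most $R^{-1/2}\Omega(v')$. Thus the old continuations have total weight at most $2\sL R^{-1/2}\Omega(v')$.

Summing over the two directions and over the positions of the old steps, the remaining walks contribute at most
\[
2\cdot2^k(2\sL R^{-1/2})^{k/3}\ll R^{-k/12}.
\]
This proves \eqref{eq:fixedt}.
\end{proof}

There are at most $Hx\le H^2\Pi$ vertices with $s\sim N$. We split them into orbits under translation and insert Lemma \ref{lm:walks} into \eqref{eq:trace}. This gives
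\[
\langle\cH f,f\rangle\ll\Pi H^{9/k}R^{-1/12}\ll\Pi R^{-1/12}.
\]
Now \eqref{eq:quadratic} yields \eqref{eq:goal}, and Theorem \ref{thm:II} is proved.

\section{The Type I estimate}

\begin{theorem}\label{thm:I}
Under Condition $\ref{cond}$, for $x<x'\le2x$,
\[
\fS_{\mathrm I}:=\sum_{x<n\le x'}\one_{P^-(n)>z}F(n-a_1)\sigma(n)\ll x\sL^{O(1)}R^{-1/8}.
\]
\end{theorem}
\begin{proof}
Restrict to $b\sim Y$ and apply Cauchy's inequality in $h$, as before. We must bound a sum over $b,c\in\cA_T\cap(Y,2Y]$ and over $h$ in an interval of length $O(x/Y)$. Pairs with $(b,c)>1$, and intervals shorter than $x^{1/2}$, are negligible.

In the other cases apply Lemma \ref{lm:forms} to the forms
\[
bt+a_1-a_2,\qquad ct+a_1-a_2,\qquad bt+a_1,\qquad ct+a_1.
\]
We take $G_1=G_2=G$, let $G_3=G_4$ be the indicator of the empty set, and let $\sE_i$ consist of the primes dividing the leading coefficient. These primes never divide a value of the form. The first root differs from the other three. So the first index is lonely unless it is hit by a prime dividing one of three nonzero resultants, which has probability $O(\sL/R)$. The mean over $h$ is thus $O(R^{-1/4})$, and the theorem follows.
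\end{proof}

A \emph{local weight} is a function $g(n)=G(X(n-a_2))$, where $G$ is any complex function with $|G(X)|\le2^{|X|}$. We write $g^\flat(n)=G^\flat(X(n-a_2))$.

\begin{corollary}\label{cor:local}
For every $A>0$ there is $C=C(A)$ such that, if $\sigma$ in Condition $\ref{cond}$ is replaced by $g-g^\flat$ for any local weight $g$, then $\fS_{\mathrm I},\fS_{\mathrm{II}}\ll x\sL^{-A}$.
\end{corollary}
\begin{proof}
We may assume $G$ is real. Let $G_1=G\one_{|G|\le R^{1/48}}$. Then $|G-G_1|(X)\le4^{|X|}R^{-1/48}$, and hence $|G^\flat-G_1^\flat|(X)\ll4^{|X|}\sL^3R^{-1/48}$. By \eqref{eq:moments}, replacing $G$ by $G_1$ costs $x\sL^{O(1)}R^{-1/48}$. Theorems \ref{thm:II} and \ref{thm:I}, applied to $\frac12R^{-1/48}(G_1-G_1^\flat)$, give the same bound for what remains.
\end{proof}

\section{Applying Buchstab's identity}

From now on $C=C(10)$ as in Corollary \ref{cor:local}. For $n\sim x$, Buchstab's identity reads
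\begin{equation}\label{eq:Buchstab}
\one_{n\text{ prime}}=\one_{P^-(n)>z}-\sum_{\substack{n=pn'\\ z<p\le Z}}\one_{P^-(n')\ge p}-\one_{n\in\mathcal M},
\end{equation}
where $\mathcal M$ is the set of $n=p_1p_2\sim x$ with $Z<p_1\le p_2$.

\subsection{The balanced range}
Theorem \ref{thm:II} says nothing about $\mathcal M$, but this set is thin enough to be discarded.

\begin{lemma}\label{lm:balanced}
There is a set $\mathcal N$ with $|\mathcal N|\ll_Ax\sL^{-A}$ for every $A$, such that for $q\le z$ and $1\le y\le z$,
\[
\sum_{\substack{n\in\mathcal M\setminus\mathcal N,\ q\mid n-a_2\\ P^-(n-a_2)>y}}\Delta(n-a_1)\ll\frac{x\sL^{-1-\varepsilon/3}}{q\log2y}.
\]
\end{lemma}
\begin{proof}
Put $y_1=x^{1/(\log\sL)^2}$. Write $n-a_1=n_1n_2$, where $n_1$ contains the primes up to $y_1$ and $n_2$ the others. Let $\mathcal N$ consist of the $n\sim x$ with $n_1>x^{1/10}$ or $\tau(n_2)>\sL^{\varepsilon/20}$. By Rankin's trick, the first kind number $\ll x\sL^{O(1)}\exp(-(\log\sL)^2/10)$. For the second kind use $\sum_{n\sim x}\tau(n_2)^j\ll_jx(\log\sL)^{O_j(1)}$ with $j$ large.

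Outside $\mathcal N$ we have $\Delta(n-a_1)\le\sL^{\varepsilon/20}\Delta(n_1)$. Fix $p_1$ and $n_1$. As $(n_1,q)\mid a_1-a_2$, the number $p_2\le2x/p_1$ lies in one class modulo $[n_1,q]\gg n_1q$. For primes $\ell\le y_1$ not dividing $n_1qa_1a_2(a_1-a_2)$, it avoids two classes modulo $\ell$, and three if $\ell\le y$. The number of $p_2$ is therefore
\[
\ll\frac{x(\log\sL)^{O(1)}}{p_1n_1q\,\sL^2\log2y}.
\]
Since $\sum_{Z<p_1\le\sqrt{2x}}1/p_1\ll\sL^{-\varepsilon/2}$, Lemma \ref{lm:Delta} completes the proof.
\end{proof}

\subsection{Comparison with the sifted integers}
Let $(\lambda_d)$ be bounded by $1$ and supported on $d\le x^{1-\varepsilon}$. We consider two cases.
\begin{itemize}
\item[(A)] The sequences $(\lambda_d),(\gamma_q)$ are as in Theorem \ref{thm:primes}, with $2Q\le z$. Put $g(n)=\sum_{q\mid n-a_2}\gamma_q$ and $\cV=1$.
\item[(B)] We have $(a_1,a_2)=(-6,-2)$, and $\lambda_d=0$ unless $P^-(d)>x^\varepsilon$. Put $g(n)=\one_{P^-(n+2)>y}$ with $2\le y\le z$, and $\cV=1/\log y$.
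\end{itemize}
In both cases $g$ is a local weight, $\sum_d|\lambda_d|/\varphi(d)\ll1$, and $|\lambda|*1\ll\Delta$.

\begin{proposition}\label{prop:compare}
In cases {\rm(A)} and {\rm(B)},
\[
\sum_{n\sim x}(\Lambda-\Lambda_z)(n)\,(\lambda*1)(n-a_1)\,g(n)=o(x\cV).
\]
\end{proposition}

\begin{proof}
We choose large constants $B$, $K$, $K'$ in this order. The $O$-terms below that display them have implied constants independent of all three. Proper prime powers contribute $x^{1/2+o(1)}$ and are ignored.

\smallskip\noindent\textbf{Step 1: the small primes in $q$.}
In case (A) write $q=q_0q_1$, where $q_0$ contains the primes up to $R$. Since $\sum_{q\sim Q}\mu^2(q)(\log q_0)/\varphi(q)\ll\log R$, the Brun--Titchmarsh inequality and \eqref{eq:model} show that the $q$ with $q_0>R^B$ contribute $O(x/B)$. We discard them.

\smallskip\noindent\textbf{Step 2: marking.}
Write $n-a_1=dk$. Let $\omega_i(k)$ count the primes of $\sB_i$ dividing $k$, and put $T(k)=\{i\le K':\omega_i(k)>0\}$. If $|T(k)|<K$, then $k$ avoids some $K'-K$ bands. Apply the upper-bound sieve for each fixed $d$, and each fixed $q$ in case (A). Every avoided band saves a factor $1/2+o(1)$, since the band primes dividing $dq$ have reciprocal sum $o(1)$. So these $k$ contribute $O\big(x\cV\binom{K'}K2^{K-K'}\big)$.

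For the other $k$ we use a variant of \cite[Lemma 14]{Hu26}. For $T\subset\{1,\dots,K'\}$ put
\[
\varrho_T(h)=\prod_{i\in T}\frac1{1+\omega_i(h)}\prod_{i\le K',\ i\notin T}\one_{\omega_i(h)=0}.
\]
Then $0\le(\one_{\cA_T}*\varrho_T)(k)\le\one_{T(k)=T}$, with equality unless the square of a band prime divides $k$. That happens for $O(x\exp(-\sL^\kappa))$ values of $n$, which are negligible by \eqref{eq:moments}. Thus we may replace $\lambda*1$ by
\[
F_\lambda=\sum_{|T|\ge K}\one_{\cA_T}*(\varrho_T*\lambda).
\]
This is a sum of boundedly many marked functions, and $|F_\lambda|\le F_{|\lambda|}\le|\lambda|*1$. We now split $g=g^\flat+\sigma$.

\smallskip\noindent\textbf{Step 3: the contribution of $g^\flat$.}
In case (A) we have $g^\flat(n)=\sum_q\gamma_qq_1^{-1}\one_{q_0\mid n-a_2}$. This is a combination of congruences to moduli at most $R^B$, with bounded coefficients. For $K$ large, Corollary \ref{cor:small} shows that it contributes $o(x)$.

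In case (B) put $y_0=\min(y,R)$. Then $g^\flat(n)=c_0\one_{P^-(n+2)>y_0}$ with $c_0\ll\log y_0/\log y$. Take $\varpi^\pm$ from Lemma \ref{lm:FL} for $y_0$ and $B$, and put $\theta^\pm(n)=(\varpi^\pm*1)(n+2)$. By Corollary \ref{cor:small}, $c_0\theta^-$ contributes $o(x\cV)$. The error in replacing $g^\flat$ by $c_0\theta^-$ is at most
\[
c_0\sum_{n\sim x}(\Lambda+\Lambda_z)(n)F_{|\lambda|}(n+6)(\theta^+-\theta^-)(n).
\]
By Corollary \ref{cor:small} again, we may replace $\Lambda$ by $\Lambda_z$ here. We then bound $F_{|\lambda|}$ by $|\lambda|*1$ and use \eqref{eq:model}. Up to $o(x\cV)$, the result is
\[
2c_0x\sum_d\frac{|\lambda_d|}{\varphi(d)}\sum_{e\text{ odd}}\frac{\varpi_e^+-\varpi_e^-}{\varphi(e)}=O\big(x\cV\exp(-B)\big).
\]

\smallskip\noindent\textbf{Step 4: the contribution of $\sigma$.}
The part with $\Lambda_z$ is $o(x\cV)$ by the Type I bound in Corollary \ref{cor:local}. For the part with $\Lambda$, remove the factor $\log n$ by partial summation and apply \eqref{eq:Buchstab}. The first term is of Type I. In the second, we split $p$ and $n'$ dyadically and remove the conditions $P^-(n')\ge p$ and $x<pn'\le x'$ by Perron's formula, at the cost of a factor $O(\sL^2)$. This leaves $O(\sL)$ Type II sums. By Corollary \ref{cor:local}, both terms contribute $o(x\cV)$.

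The third term contributes
\[
\ll\sL\sum_{n\in\mathcal M}\Delta(n-a_1)\big(|g(n)|+|g^\flat(n)|\big).
\]
The $n\in\mathcal N$ are negligible by \eqref{eq:moments}. By Lemma \ref{lm:balanced} and the formulas for $g$ and $g^\flat$, the others give $O(x\cV\sL^{-\varepsilon/3})$.

\smallskip
In total our sum is $O\big(x\cV(B^{-1}+\binom{K'}K2^{K-K'})\big)+o(x\cV)$. Since $B$, and then $K'$, can be taken as large as we like, the proposition follows.
\end{proof}

\section{Proof of the mean value theorems}

In Theorems \ref{thm:primes} and \ref{thm:Dickman}, the upper-bound sieve shows that the primes $p\le\eta x$ contribute $O(\eta\pi(x)\cV)$ for fixed $\eta>0$. On the remaining range $\log p=\sL+O_\eta(1)$. After decreasing $\varepsilon$, it is therefore enough to count $n\sim x$ with the weight $\Lambda(n)$.

\subsection{Proof of Theorem \ref{thm:primes}}
Group the $q$ according to $e=(q,a_1-a_2)$, and in each group restrict $\lambda$ to $(d,e)=1$. The two congruences then have a common solution only when $(q,d)=1$, so this condition may be dropped from the count. Proposition \ref{prop:compare}(A) lets us replace $\Lambda$ by $\Lambda_z$. By \eqref{eq:model}, each coprime pair then gives $x\varphi(qd)^{-1}(1+o(1))$. Since $\sum_{q\sim Q}\sum_{d\sim D}1/\varphi(qd)\ll1$, the theorem follows.

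\subsection{Proof of Theorem \ref{thm:multi}}
Choose $|\gamma_q|\le1$, supported on the moduli in the theorem, so as to remove the absolute values. Then $g(n)=\sum_{q\mid n-a_2}\gamma_q$ is a local weight, and $g^\flat=\sum_q\gamma_q/q$. Apply Corollary \ref{cor:local}.

\subsection{Proof of Theorem \ref{thm:Dickman}}
We may take $\varepsilon<1/u$ as small as we wish. We have
\[
\one_{P^+(n+6)\le x^{1/u}}=\sum_{dk=n+6,\ P^-(d)>x^{1/u}}\mu(d).
\]
The terms with $d>x^{1-\varepsilon}$ have $k\le3x^\varepsilon$. For each such $k$ we sieve the three forms $d$, $kd-6$ and $kd-4$. Their total contribution is
\[
\ll\frac{x}{\sL\log y}\sum_{k\le3x^\varepsilon}\frac k{\varphi(k)^2}\ll\frac{\varepsilon x}{\log y},
\]
with constants depending only on $u$.

For $d\le x^{1-\varepsilon}$, Proposition \ref{prop:compare}(B) lets us replace $\Lambda$ by $\Lambda_z$. By the fundamental lemma,
\[
\sum_{n\sim x,\ d\mid n+6}\Lambda_z(n)\one_{P^-(n+2)>y}=(1+o(1))\frac xd\prod_{2<\ell\le y}\Big(1-\frac1{\ell-1}\Big).
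\]
Finally, the sum of $\mu(d)/d$ over $d\le x^{1-\varepsilon}$ with $P^-(d)>x^{1/u}$ is $\rho(u(1-\varepsilon))+o(1)$, by Dickman's theorem and inclusion--exclusion. Letting $\varepsilon\to0$ gives the asymptotic formula. The last assertion follows because $\rho(u)<\rho(1)$ for $u>1$.

\section{The greatest prime factor of $p+6$ for Chen primes $p$}

Zheng used the method of Chebyshev and Hooley. We instead subtract, from a lower bound for the Chen primes, an upper bound for those with $p+6$ smooth. The upper bound comes from sieving the smooth numbers.

\subsection{Weighted Chen primes}
Put $\vartheta_1=0.1058$, $\vartheta_2=0.2981$ and $\sC_0=2\prod_{\ell>2}(1-(\ell-1)^{-2})$. For $n\in\sP_2$, let $W(n)=1$ if $P^-(n)\ge x^{\vartheta_2}$, and $W(n)=1/2$ if $x^{\vartheta_1}\le P^-(n)<x^{\vartheta_2}$. Let $W(n)=0$ in all other cases.

\begin{proposition}[Liu]\label{prop:Liu}
We have $\sum_{p\le x}W(p+2)\ge(1.015+o(1))\sC_0x\sL^{-2}$.
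\end{proposition}
\begin{proof}
Liu \cite{Li90}, in the form quoted in \cite[Section 11.2]{Zh25}, proves this bound for the following weight on integers with $P^-(n)\ge x^{\vartheta_1}$. Start from $1$, and subtract $1/2$ for each prime factor below $x^{\vartheta_2}$. Subtract a further $1/2$ if $n=p_1p_2p_3$ with $p_1<x^{\vartheta_2}\le p_2<p_3$. Subtract $1$ if $n=p_1p_2p_3$ with $x^{\vartheta_2}\le p_1<p_2<p_3$. Since $\vartheta_1+3\vartheta_2>1$, this weight is at most $W(n)$ for square-free $n\le x$. The other $n$ contribute $O(x^{1-\vartheta_1})$.
\end{proof}

\subsection{Sieving the smooth numbers}
Let $\Psi(x,y;q,b)$ count the $m\le x$ with $P^+(m)\le y$ and $m\equiv b\md q$, and let $\Psi_q(x,y)$ count those coprime to $q$. The Bombieri--Vinogradov theorem for smooth numbers \cite[Th\'eor\`eme 6]{FT91} gives, for fixed $\eta,A>0$,
\begin{equation}\label{eq:BVsmooth}
\sum_{q\le x^{1/2-\eta}}\max_{(b,q)=1}\Big|\Psi(x,y;q,b)-\frac{\Psi_q(x,y)}{\varphi(q)}\Big|\ll\frac x{\sL^A}.
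\end{equation}

Let $\psi\ge0$ be a smooth function, not identically zero, with compact support in the open triangle $t_1,t_2>0$, $t_1+t_2<1/4$. Put $\Phi(t_1,t_2)=\int_{t_1}^\infty\int_{t_2}^\infty\psi$ and
\[
\Theta(n)=\bigg(\sum_{d_1\mid n,\ d_2\mid n+2}\mu(d_1)\mu(d_2)\Phi\Big(\frac{\log d_1}\sL,\frac{\log d_2}\sL\Big)\bigg)^2.
\]

\begin{lemma}\label{lm:Selberg}
For fixed $u\ge1$,
\[
\sum_{\substack{n\le x,\ n\equiv5\md6\\ P^+(n+6)\le x^{1/u}}}\Theta(n)\sim\rho(u)\,\sC_0\frac x{\sL^2}\iint\psi^2.
\]
\end{lemma}
\begin{proof}
Expand the square and put $e_i=[d_i,d_i']$. The numbers $6,e_1,e_2$ are pairwise coprime, and $m=n+6$ lies in a reduced class modulo $6e_1e_2\le x^{1/2-\eta}$, for some $\eta>0$. Each modulus $q$ arises at most $\tau(q)^3$ times. By \eqref{eq:BVsmooth} and Cauchy's inequality, the sum equals
\[
\frac12\sum_{\substack{m\le x,\ (m,6)=1\\ P^+(m)\le x^{1/u}}}\cQ_m+O(x\sL^{-3}).
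\]
Here $\cQ_m$ is the quadratic form in the sieve coefficients with kernel $1/\varphi(e_1e_2)$, restricted to $(e_1,e_2)=(e_1e_2,6m)=1$.

We evaluate $\cQ_m$ as in \cite[Lemma 4.1]{Po14}. For $t_1,t_2\ge0$ write
\[
\Phi(t_1,t_2)=\iint\widehat\Phi(\xi)\exp\big(-(1+i\xi_1)t_1-(1+i\xi_2)t_2\big)\,\ud\xi
\]
with $\widehat\Phi$ rapidly decreasing. Put $s_j=(1+i\xi_j)/\sL$ and $s_j'=(1+i\xi_j')/\sL$. Then $\cQ_m$ is the integral against $\widehat\Phi(\xi)\widehat\Phi(\xi')$ of
\[
\prod_{\ell\nmid6m}\bigg(1-\frac1{\ell-1}\sum_{j=1,2}\big(\ell^{-s_j}+\ell^{-s_j'}-\ell^{-s_j-s_j'}\big)\bigg).
\]
This product is $\ll\sL^{O(1)}$, so we may assume $|\xi|,|\xi'|\le\sL^{1/2}$. Compare it with
\[
\prod_{j}\frac{\zeta(1+s_j+s_j')}{\zeta(1+s_j)\zeta(1+s_j')}.
\]
Since $\sum_{\ell\mid m}(\log\ell)/\ell\ll\log\sL$, it equals $(1+o(1))\fS(m)\prod_js_js_j'/(s_j+s_j')$ uniformly in $m$, where
\[
\fS(m)=\prod_{\ell\mid6m}\Big(1-\frac1\ell\Big)^{-2}\prod_{\ell\nmid6m}\Big(1-\frac2{\ell-1}\Big)\Big(1-\frac1\ell\Big)^{-2}.
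\]
Writing $(2+i\xi_j+i\xi_j')^{-1}$ as an integral over $t_j\ge0$, we obtain
\[
\cQ_m\sim\fS(m)\sL^{-2}\iint(\partial_1\partial_2\Phi)^2=\fS(m)\sL^{-2}\iint\psi^2.
\]

Lastly, $\fS(m)\one_{(m,6)=1}=\sum_{e\mid m}c_e$ with $\sum_e|c_e|/e<\infty$. By Dickman's theorem and dominated convergence, its sum over our smooth numbers is asymptotic to $\rho(u)x\sum_ec_e/e$. The constant is
\[
\sum_e\frac{c_e}e=3\prod_{\ell\ge5}\Big(1-\frac2\ell\Big)\Big(1-\frac1\ell\Big)^{-2}=2\sC_0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:Chen}}
The part of the triangle with $t_2>\vartheta_1$ has area $0.01039682$, and the rest has area $0.02085318$. Spread the masses $0.2928$ and $0.7072$ evenly on these two parts. The square integral is then
\[
\frac{0.2928^2}{0.01039682}+\frac{0.7072^2}{0.02085318}<32.23.
\]
Choose a smooth $\psi$ with the same two masses and with $\iint\psi^2<32.24$. Then $\Phi(0,0)=1$. Also $0\le\Phi(0,t)\le0.2928$ for $t\ge\vartheta_1$, and $\Phi(0,t)=0$ for $t\ge1/4$.

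Let $p>x^{1/2}$ and $W(p+2)>0$. Then $p\equiv5\md6$ and
\[
\Theta(p)=\big(1-\Phi(0,t)\big)^2,\qquad t=\frac{\log P^-(p+2)}{\sL}.
\]
Since $0.7072^2>1/2$ and $\vartheta_2>1/4$, this gives $\Theta(p)\ge W(p+2)$.

Take $u=1/0.312>3.205$. From $\rho(3.2)=0.031703\ldots$, $\rho(2.21)>0.216$ and $t\rho'(t)=-\rho(t-1)$, we get
\[
\rho(u)<0.03171-0.005\cdot\frac{0.216}{3.21}<0.03138.
\]
Proposition \ref{prop:Liu} and Lemma \ref{lm:Selberg} now yield
\[
\sum_{\substack{p\le x\\ P^+(p+6)>x^{0.312}}}W(p+2)\ge\big(1.015-32.24\cdot0.03138+o(1)\big)\frac{\sC_0x}{\sL^2}>0.003\,\frac{\sC_0x}{\sL^2}.
\]
This proves Theorem \ref{thm:Chen}.

\section{Comments and remarks}\label{sec:comments}

\subsection{The size of the second modulus}
The walks must be long enough to absorb the factor $H^{9/k}$, so their length $k$ tends to infinity. Lemma \ref{lm:forms} then needs joint information on $2k$ forms, which forces $z^k\le x$. This is why $q$ stays below every power of $x$. To run Chen's sieve on $p+2$ while prescribing $P^+(p+6)$, one would need $q$ up to about $x^{1/2}$. We do not know how to do this.

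\subsection{The error term}
Theorem \ref{thm:multi} saves any power of $\log x$. The weaker saving in Theorem \ref{thm:primes} has three sources: cofactors with few band primes, moduli $q$ with a large $R$-smooth part, and the set $\mathcal M$. All three are bounded trivially by the sieve.

\subsection{The exponent for Chen primes}
The constant $32.24$ is close to $8/\vartheta^2$, where $\vartheta=1/2$ is the exponent in \eqref{eq:BVsmooth}. A larger exponent for smooth numbers in two simultaneous progressions, valid when the moduli have comparable sizes, would improve Theorem \ref{thm:Chen}. So would a larger constant in Proposition \ref{prop:Liu}.

\end{document}
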